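\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\pp}{\mathbf p}
\newcommand{\ff}{\mathbf f}
\newcommand{\kk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
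\newcommand{\cR}{\mathcal R}
\newcommand{\rem}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Quasi-polynomiality beyond completed cycles]{Quasi-polynomiality of Hurwitz numbers\\ beyond completed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kramer, Lewanski, Popolitov and Shadrin proved that the $q$-orbifold Hurwitz numbers with completed $(r+1)$-cycles are quasi-polynomial. We extend their theorem to an arbitrary completion of the $(r+1)$-cycle. This includes the ordinary cycle, that is, the actual count of branched covers. In this generality simple poles at $\mu_i=0$ appear, and we show that the completed cycle is the only completion for which they are absent. We also prove, in all genera, an ELSV-type formula and a topological recursion with finitely many blobs. As applications, we show that a conjecture of Goulden and Jackson on factorizations into $k$-cycles fails in every case that they left open, and we prove a conjecture of Berkolaiko and Irving.
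\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A recollection on Zvonkine's formula}
Fix $q,r\ge1$, put $N=qr$, and write $\mu=N[\mu]+\rem\mu$ with $0\le\rem\mu<N$. The $q$-orbifold $r$-spin Hurwitz numbers $h^0_{g;\vec\mu}$ count genus $g$ covers of the sphere with profile $\vec\mu=(\mu_1,\dots,\mu_n)$ over one point, profile $(q,\dots,q)$ over another, and a completed $(r+1)$-cycle \cite{OP} over each remaining branch point. The main theorem of \cite{KLPS} says that for $2g-2+n>0$
\begin{equation}\label{eq:intro}
h^0_{g;\vec\mu}=\prod_{i=1}^n\frac{\mu_i^{[\mu_i]}}{[\mu_i]!}\;P^0_{g;\rem{\vec\mu}}(\mu_1,\dots,\mu_n),
\end{equation}
where $P^0_{g;\rem{\vec\mu}}$ is a polynomial that depends on the residues $\rem{\mu_i}$. Dunin-Barkowski, Kramer, Popolitov and Shadrin \cite{DKPS} then proved the topological recursion \cite{EO} for the curve
\begin{equation}\label{eq:introcurve}
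x=\log z-z^{qr},\qquad y=z^q .
\end{equation}
This identified $P^0$ with an integral of a Chiodo class, as conjectured in \cite{Zvo,KLPS}, in generalization of the ELSV formula \cite{ELSV}.

These results have since been extended to double Hurwitz numbers \cite{BDKLM,BKL}, to large families of hypergeometric KP tau functions \cite{BDKS,ABDKS}, and to leaky completed cycles \cite{HK,WY}.

\subsection{Hurwitz numbers with ordinary cycles}
For $r\ge2$ the completed cycle is a linear combination of several conjugacy classes, and $h^0_{g;\vec\mu}$ includes contributions of singular curves. The classical problem is to count covers whose branch points have the monodromy of an ordinary $(r+1)$-cycle. The central character of this cycle is not linear in the shifted power sums, so the partition function is not of hypergeometric type (cf.\ \cite{MMN}), and the results above do not cover it.

Much less is known here. For $q=1$ and $g=0$, Goulden and Jackson \cite{GJ00} computed the $n$-point functions for $n\le3$ and conjectured their form for all $n$. For cycles of mixed lengths in genus $0$, Irving \cite{Irv} treated $n=2$, and Berkolaiko and Irving \cite{BI} conjectured a formula for $n=3$. We know of no earlier structure theorem for general $(g,n)$.

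\subsection{Arbitrary completions}
We treat both problems at once. A \emph{completion} of the $(r+1)$-cycle is, roughly, the cycle plus any linear combination of the classes permitted by the genus count (definition~\ref{def:completion}). The completed cycle and the ordinary cycle are both completions.

Our main result is theorem~\ref{thm:main}. For every completion, equation~\eqref{eq:intro} holds with a Laurent polynomial $P$ in place of $P^0$, and $\mu_1\cdots\mu_nP$ is a polynomial. The degree of $P$ is exactly $3g-3+n$, and its leading part does not depend on the completion. Moreover, the theorem of \cite{KLPS} has a converse: all the $P$ are polynomials \emph{only} for the completed cycle. The restriction to cycles cannot be removed, since for any other profile the $n$-point functions diverge (proposition~\ref{prop:diverge}).

We also extend the two theorems of \cite{DKPS}. Theorem~\ref{thm:elsv} expresses $P$ as a finite sum of products of Chiodo integrals. A single integral of the usual shape is impossible, because it would be a polynomial. Theorem~\ref{thm:TR} gives a topological recursion on the curve~\eqref{eq:introcurve}. It has a modified $\omega_{0,2}$, and it needs an additional polynomial term only when $2g-2+2n\le r$. It also holds for double Hurwitz numbers with cycles of mixed lengths, provided the zeros of $dx$ are simple.

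Finally, we settle the two conjectures mentioned above. The conjecture of Goulden and Jackson is false whenever $r\ge2$ and $n\ge4$ (theorem~\ref{thm:GJ}), and that of Berkolaiko and Irving is true (theorem~\ref{thm:BI}).

\subsection{Sources of the method}
We use the results of \cite{BDKS} and \cite{DKPS} on completed cycles as input; they are stated as theorems~\ref{thm:BDKS} and~\ref{thm:DKPS}. That ordinary cycles are obtained from completed ones by applying operators to the partition function is pointed out in \cite{MMN}. The treatment of nonlinear terms as blobs, and the resulting sums over bipartite graphs, come from the work of Borot \cite{Bor} and Borot--Shadrin \cite{BS} on multi-trace matrix models. Deformations of the spectral curve are converted into Chiodo integrals with extra marked points in \cite{BDKLM,BKL}. The new step is the determination of the blobs for Hurwitz numbers: in flat coordinates they are sums over trees, and only finitely many are non-zero (lemma~\ref{lem:trees}).

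\subsection{Organization of the paper}
Section~\ref{sec:shifted} defines completions and their Hurwitz numbers. Section~\ref{sec:D} expresses these numbers through the completed ones by a sum over graphs. Section~\ref{sec:elsv} evaluates this sum in terms of Chiodo integrals, and section~\ref{sec:poly} deduces quasi-polynomiality and its converse. Section~\ref{sec:TR} contains the unstable cases and the recursion. Section~\ref{sec:conj} deals with the two conjectures.

\section{Shifted symmetric functions}\label{sec:shifted}

For a partition $\lambda$ and $k\geq1$ let
\[
\pp_k(\lambda)=\sum_{i\ge1}\Big[\big(\lambda_i-i+\tfrac12\big)^k-\big(-i+\tfrac12\big)^k\Big].
\]
This is the eigenvalue of the operator $\mathcal F_k$ of \cite{KLPS}. The $\pp_k$ are algebraically independent, and we give $\pp_k$ the \emph{weight} $k+1$.

\begin{definition}\label{def:completion}
A \emph{completion} of the $(r+1)$-cycle is a polynomial in $\pp_1,\pp_2,\dots$ without constant term, whose monomials have weights in $\{r+2,r,r-2,\dots\}$, and in which $\pp_{r+1}$ has coefficient $1/(r+1)$. The \emph{completed cycle} is the completion $\pp_{r+1}/(r+1)$.
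\end{definition}

The \emph{ordinary cycle} $\ff_k(\lambda)$ is the scalar by which the sum of all $k$-cycles acts in the irreducible representation $\lambda$ of the symmetric group.

\begin{lemma}\label{lem:frob}
The ordinary cycle $\ff_{r+1}$ is a completion. Its quadratic terms of weight $r+2$ are $-\frac12\sum_{k+k'=r}\pp_k\pp_{k'}$.
\end{lemma}

\begin{proof}
The formula of Frobenius, in the form given in \cite[\S3]{IO} and after a shift of the variable, reads
\[
\ff_k=-\frac1{k^2}[w^{-1}]\prod_{i=1}^k\Big(w+\frac{k+1}2-i\Big)
\exp\sum_{j\ge1}\frac{\pp_j}{j}\Big(\big(w+\tfrac k2\big)^{-j}-\big(w-\tfrac k2\big)^{-j}\Big),
\]
expanded at $w=\infty$. Up to factors in $1+w^{-2}\mathbb C[[w^{-2}]]$, the product equals $w^k$ and the $j$-th term of the exponent equals $-k\pp_jw^{-j-1}$. So only the weights $k+1,k-1,\dots$ occur, and there is no constant term. The part of weight $k+1$ is $-k^{-2}[w^{-k-1}]\exp(-k\sum_j\pp_jw^{-j-1})$, which gives the stated coefficients.
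\end{proof}

For instance, $\ff_3=\frac13\pp_3-\frac12\pp_1^2+\frac5{12}\pp_1$ and $\ff_4=\frac14\pp_4-\pp_1\pp_2+\frac{11}8\pp_2$.

Fix polynomials
\[
y(z)=\sum_{i=1}^qY_iz^i,\quad Y_q\ne0,\qquad\qquad V(y)=\sum_{j=1}^ru_jy^j,\quad u_r=1,
\]
and for each $j\le r$ a completion $\ff^{(j)}$ of the $(j+1)$-cycle.

\begin{definition}
Let $s_\lambda$ denote the Schur functions, written in terms of power sums, and put
\begin{equation}\label{eq:Z}
Z=\sum_\lambda s_\lambda(T/\hbar)\,s_\lambda(Y/\hbar)\exp\Big(\sum_{j=1}^ru_j\hbar^j\,\ff^{(j)}(\lambda)\Big).
\end{equation}
The connected Hurwitz numbers and their $n$-point functions are defined by
\[
\log Z=\sum_{g,n}\frac{\hbar^{2g-2}}{n!}\sum_{\vec\mu}h_{g;\vec\mu}\,T_{\mu_1}\cdots T_{\mu_n},\qquad
F_{g,n}=\sum_{\vec\mu}h_{g;\vec\mu}\,X_1^{\mu_1}\cdots X_n^{\mu_n}.
\]
The \emph{monomial case} is the case $y=z^q$, $V=y^r$. It involves a single completion $\ff=\ff^{(r)}$.
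\end{definition}

It will follow from theorem~\ref{thm:graph} that only integers $g\geq0$ occur. The monomial case with the completed cycle gives the numbers $h^0_{g;\vec\mu}$ of \cite{KLPS}.

\begin{remark}\label{rem:count}
Suppose all $\ff^{(j)}$ are ordinary cycles. By the character formula, $\mu_1\cdots\mu_nh_{g;\vec\mu}$ is the weighted number of transitive factorizations $\pi_0\pi_1\cdots\pi_b$ of genus $g$ of a fixed permutation of cycle type $\vec\mu$, where $\pi_1,\dots,\pi_b$ are cycles. The weight is $1/b!$, times $Y_i$ for each $i$-cycle of $\pi_0$, times $u_j$ for each $(j+1)$-cycle among $\pi_1,\dots,\pi_b$. For $y=z$ the factor $\pi_0$ is the identity.
\end{remark}

The spectral curve is $\mathbb C\mathrm P^1$ with the functions $y(z)$ and $x(z)=\log z-V(y(z))$, and with $B=dz_1dz_2/(z_1-z_2)^2$. We assume that the zeros of $dx=(1-zy'V'(y))\,dz/z$ are simple. This holds in the monomial case, and hence for generic $y$ and $V$. Note that $y'\neq0$ at these zeros. Substituting $X_i=e^{x(z_i)}$, we define near $z_i=0$
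\[
\omega_{g,n}=d_1\cdots d_nF_{g,n}+\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\]
A pair $(g,n)$ is \emph{stable} if $2g-2+n>0$.

\section{The \texorpdfstring{$\cD$}{D}-operator}\label{sec:D}

In this section we write $Z$ as the result of applying a differential operator $\cD$ to a family of partition functions with completed cycles. We then compute the action of $\cD$ on the spectral curve.

\subsection{Completed cycles}
For small parameters $\tau=(\tau_1,\dots,\tau_{r-1})$ put
\begin{gather*}
V_\tau(y)=V(y)+\sum_{k=1}^{r-1}\tau_ky^{k-1},\qquad x=\log z-V_\tau(y(z)),\\
Z^0(\tau)=\sum_\lambda s_\lambda(T/\hbar)\,s_\lambda(Y/\hbar)\exp\Big(\sum_{j=1}^ru_j\hbar^j\frac{\pp_{j+1}}{j+1}+\sum_{k=1}^{r-1}\tau_k\hbar^{k-1}\frac{\pp_k}{k}\Big),
\end{gather*}
and define $F^0_{g,n}$ and $\omega^0_{g,n}$ from $Z^0(\tau)$ and this function $x$.

Let $a$ be a zero of $dx$, and $\sigma$ the local involution at $a$ that preserves $x$. Write $W_{g,n}=\omega_{g,n}/\prod_i dx(z_i)$. The \emph{loop equations} state that, for each $a$, each $g$ and generic points $z_S=(z_i)_{i\in S}$, the functions
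\begin{gather}
W_{g,1+|S|}(z,z_S)+W_{g,1+|S|}(\sigma z,z_S),\label{eq:lin}\\
W_{g-1,2+|S|}(z,\sigma z,z_S)+\sum_{\substack{g_1+g_2=g\\S_1\sqcup S_2=S}}W_{g_1,1+|S_1|}(z,z_{S_1})\,W_{g_2,1+|S_2|}(\sigma z,z_{S_2})\label{eq:quad}
\end{gather}
are holomorphic at $z=a$.

\begin{theorem}[{\cite[Theorem 5.3]{BDKS}}]\label{thm:BDKS}
The differentials $\omega^0_{g,n}$ are given by the topological recursion for $(x,y,B)$. In particular $\omega^0_{0,1}=y\,dx$, $\omega^0_{0,2}=B$, and the loop equations hold. For stable $(g,n)$, the differential $\omega^0_{g,n}$ is a finite sum of products of rational $1$-forms that have no residues and have poles only at the zeros of $dx$.
\end{theorem}

This is Family I of \cite{BDKS} with polynomial data; the parameter $\tau_1$ only rescales $X$. The $\omega^0_{g,n}$ depend holomorphically on $\tau$.

\subsection{Flat coordinates}
Expand $\eta=V_\tau^{1/r}=y+O(1)$ at $y=\infty$. For $1\le k\le r-1$ let $\Lambda_k(y)$ be the part of $\eta^k/k$ with strictly positive powers of $y$, and put
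\[
t_k=\frac r{r-k}\,[y^{-1}]\big(V_\tau^{(r-k)/r}-V^{(r-k)/r}\big).
\]
These are the usual flat coordinates of the $A_{r-1}$ singularity, see \cite{Dub}. In the monomial case $\Lambda_k=y^k/k$ at $\tau=0$.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item Each $t_k$ is a polynomial in $\tau$ without constant term, in which $\tau_k$ has coefficient $1$. Its monomials $\tau_{k_1}\cdots\tau_{k_m}$ satisfy $\sum_i(r+1-k_i)\le r+1-k$, with equality if $V=y^r$. In particular, the $t_k$ are coordinates.
\item We have $\partial V_\tau/\partial t_k=\Lambda_k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $t_k$ is read off from the coefficient of $y^{-(r+1-k)}$ in $(V_\tau/y^r)^{(r-k)/r}$, and that $\tau_j$ enters $V_\tau/y^r$ with the factor $y^{-(r+1-j)}$.

For (2), invert the series: $y=\eta-u_{r-1}/r+\sum_{j\ge1}e_j\eta^{-j}$. Then $[y^{-1}]\eta^j=-je_j$, so $e_{r-k}=-t_k/r+\mathrm{const}$. Hence
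\[
\partial_{t_k}V_\tau\big|_y=-V_\tau'\;\partial_{t_k}y\big|_\eta=r\eta^{r-1}\eta'\Big(\frac{\eta^{k-r}}r+O(\eta^{-r})\Big)=\eta^{k-1}\eta'+O(y^{-1}).
\]
The left hand side is a polynomial in $y$, so it equals $\Lambda_k'$.
\end{proof}

Let $\nabla_k$ be the derivative in $t_k$ at fixed values of the $x(z_i)$. By lemma~\ref{lem:flat},
\[
\nabla_k=\partial_{t_k}+\sum_iv_k(z_i)\,\partial_{z_i},\qquad v_k(z)=\frac{z\,\Lambda_k'(y)}{1-zy'V_\tau'(y)},
\]
where the vector field acts on forms by the Lie derivative. The rational function $v_k$ has poles only at the zeros of $dx$, and it vanishes at infinity.

\begin{lemma}\label{lem:nabla}
\begin{enumerate}
\item The function $\nabla_j\Lambda_k(y(z))$ is regular at $z=\infty$.
\item The operator $\nabla_k$ commutes with the substitution $z\mapsto\sigma z$. It preserves the class of $\sigma$-invariant functions that are holomorphic at $a$ for all small $t$.
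\end{enumerate}
\end{lemma}

\begin{proof}
On functions of $y$ and $t$ we have
\[
\nabla_j=\Big(\partial_{t_j}-\frac{\Lambda_j'}{V_\tau'}\partial_y\Big)+\frac{\Lambda_j'}{V_\tau'\,(1-zy'V_\tau')}\,\partial_y .
\]
The operator in brackets kills $V_\tau$, hence also $\eta$. The coefficient of the last term is $O(y^{-r-1})$. So $\nabla_j\eta^k$ is bounded at infinity. The difference $\Lambda_k-\eta^k/k$ is a power series in $1/y$, so its derivative is bounded as well. This proves (1).

The first claim in (2) holds because $x\circ\sigma=x$. For the second, such a function is a holomorphic function of $x$ in a fixed disc around the critical value. By Cauchy's formula it is jointly holomorphic in $(x,t)$, and therefore so is its derivative in $t_k$.
\end{proof}

\subsection{Variation of the differentials}
For a rational $1$-form $\omega$ put
\[
\ell_k(\omega)=-\Res_{z=\infty}\Lambda_k(y(z))\,\omega(z).
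\]
For $\kk=(k_1,\dots,k_m)$ let $\ell_\kk$ denote the application of $\ell_{k_1},\dots,\ell_{k_m}$ in the last $m$ variables. Note that
\begin{equation}\label{eq:lB}
\ell_kB(z_1,\cdot)=d\Lambda_k(y(z_1)).
\end{equation}

\begin{proposition}\label{prop:var}
For $n\ge1$ we have $\nabla_{k_1}\cdots\nabla_{k_m}\omega^0_{g,n}=\ell_\kk\,\omega^0_{g,n+m}$.
\end{proposition}

\begin{proof}
The case $m=1$ is the variational formula of \cite{EO}. We include a proof, since $x$ is not meromorphic. Put $\delta_{g,n}=\nabla_k\omega^0_{g,n}-\ell_k\omega^0_{g,n+1}$. We have $\nabla_k(y\,dx)=\Lambda_k'(y)\,dy$, so $\delta_{0,1}=0$ by \eqref{eq:lB}. We continue by induction on $2g+n$.

As a $1$-form in its first variable, $\delta=\delta_{g,n}$ has poles only at the zeros of $dx$. For stable $(g,n)$ this follows from the properties of $v_k$. For $(g,n)=(0,2)$ we use in addition that
\[
\nabla_kB=d_1d_2\frac{v_k(z_1)-v_k(z_2)}{z_1-z_2}
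\]
has no pole on the diagonal.

Apply $\nabla_k$ to the loop equations for $(g,n)$, apply $\ell_k$ in the last variable to those for $(g,n+1)$, and subtract. By lemma~\ref{lem:nabla} and the induction hypothesis, the function $\varepsilon=\delta/dx$ has the property that
\[
\varepsilon(z)+\varepsilon(\sigma z)\qquad\text{and}\qquad y(\sigma z)\varepsilon(z)+y(z)\varepsilon(\sigma z)
\]
are holomorphic at $a$. Thus $(y(z)-y(\sigma z))\,\varepsilon(z)$ is holomorphic. So $\varepsilon$ has at most a simple pole at $a$, and $\delta$ is holomorphic there. A holomorphic $1$-form on $\mathbb C\mathrm P^1$ is zero.

For $m>1$, the Lie derivative of a $1$-form is exact, so
\[
\nabla_j(\ell_k\omega)=\ell_k(\nabla_j\omega)-\Res_{z=\infty}(\nabla_j\Lambda_k)\,\omega .
\]
By lemma~\ref{lem:nabla}(1), the last term vanishes if $\omega$ is holomorphic at infinity. This is the case, in each variable, for every $\omega^0_{g,n+m}$ with $n+m\ge2$. The statement follows by induction on $m$.
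\end{proof}

\subsection{The sum over graphs}
Call an index $(\gamma;k_1,\dots,k_m)$ with $\gamma\geq0$, $m\ge1$ and $k_i\ge1$ \emph{allowed} if
\begin{equation}\label{eq:allowed}
(\gamma,m)\ne(0,1)\qquad\text{and}\qquad 2\gamma+\sum_{i=1}^m(k_i+1)\le r+2 .
\end{equation}
There are finitely many allowed indices, and they satisfy $k_i\le r-1$. By definition~\ref{def:completion} there is a unique polynomial
\[
\cB(\theta)=\sum_{\text{allowed}}\frac{\hbar^{2\gamma}}{m!}\,b_{\gamma;\kk}\,\theta_{k_1}\cdots\theta_{k_m},
\]
with $b_{\gamma;\kk}$ symmetric in $\kk$, such that
\[
\sum_{j}u_j\hbar^j\Big(\ff^{(j)}-\frac{\pp_{j+1}}{j+1}\Big)=\hbar^{-2}\cB(\theta)\big|_{\theta_k=\hbar^{k+1}\pp_k/k}.
\]

\begin{definition}[$\cD$-operator]
For a power series $G(\tau)$ put
\[
\cD G=\exp\big(\hbar^{-2}\cB(\hbar^2\partial_\tau)\big)\,G\,\big|_{\tau=0}.
\]
\end{definition}

An allowed index enters the exponent with the power $\hbar^{2\gamma-2+2m}$, which is positive. So at each order in $\hbar$ only finitely many derivatives are taken. On the $\lambda$-th term of $Z^0$ the operator $\hbar^2\partial_{\tau_k}$ acts as multiplication by $\hbar^{k+1}\pp_k(\lambda)/k$. Therefore
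\begin{equation}\label{eq:ZD}
Z=\cD Z^0 .
\end{equation}

We use the standard Feynman expansion. Let $H$ be a power series in $\tau$ and some auxiliary variables, which vanishes when the latter are zero. Then $\log\cD e^H$ is a sum over connected bipartite graphs $\Gamma$ with black and white vertices, whose edges carry labels $k\in\{1,\dots,r-1\}$. Each graph has the factor $1/|\Aut\Gamma|$ and each edge has the factor $\hbar^2$. A black vertex has a genus $\gamma$ and contributes $\hbar^{2\gamma-2}b_{\gamma;\kk}$, where $\kk$ lists the labels of its edges. A white vertex contributes $\partial_{\tau_{k_1}}\cdots\partial_{\tau_{k_m}}H|_{\tau=0}$.

\begin{lemma}\label{lem:trees}
There is a polynomial
$\cC(\theta)=\sum\frac{\hbar^{2\gamma}}{m!}c_{\gamma;\kk}\,\theta_{k_1}\cdots\theta_{k_m}$,
supported on allowed indices and with $c_{\gamma;\kk}$ symmetric in $\kk$, such that
\begin{equation}\label{eq:Dt}
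\cD G=\exp\big(\hbar^{-2}\cC(\hbar^2\partial_t)\big)\,G\,\big|_{t=0}
\end{equation}
for all $G$. We have $\cC=0$ if and only if $\cB=0$, and
\begin{equation}\label{eq:c02}
c_{0;k,k'}=\sum_{j,j'}b_{0;j,j'}\,\frac{\partial t_k}{\partial\tau_j}\frac{\partial t_{k'}}{\partial\tau_{j'}}\Big|_{\tau=0}.
\end{equation}
In the monomial case $c_{0;k,k'}=b_{0;k,k'}$, and every non-zero $c_{\gamma;\kk}$ satisfies \eqref{eq:allowed} with equality.
\end{lemma}

\begin{proof}
Put $H=\hbar^{-2}\sum_k\theta_kt_k(\tau)$ and define $\cC=\hbar^2\log\cD e^H$. Then \eqref{eq:Dt} holds for $G=e^H$. Expanding in $\theta$, it holds for all monomials in $t$, and hence for all $G$.

In the Feynman expansion of $\cC$ each white vertex carries one variable $\theta_k$ and has at least one edge. If its edges have labels $k_1,\dots,k_m$, then lemma~\ref{lem:flat}(1) gives
\[
k+1\le\sum_{i=1}^m(k_i+1)-(m-1)(r+2).
\]
Add these inequalities over the white vertices and use \eqref{eq:allowed} at the black vertices. The result is
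\[
\sum_{\text{white}}(k+1)+2\sum_{\text{black}}\gamma\le(r+2)\big(\#\text{vertices}-\#\text{edges}\big).
\]
The left hand side is positive, so the graph is a tree. It therefore contributes to the index whose genus is $\sum\gamma$, and this index satisfies the inequality in \eqref{eq:allowed}. In the monomial case all inequalities used are equalities.

Black vertices of genus $0$ have at least two edges. So there is no tree of genus $0$ with one white vertex, and the only tree of genus $0$ with two white vertices gives \eqref{eq:c02}. In the monomial case the Jacobian in \eqref{eq:c02} is the identity matrix. Finally, each of the conditions $\cB=0$ and $\cC=0$ says that $\cD$ is evaluation at the origin.
\end{proof}

The proof gives the $c_{\gamma;\kk}$ as explicit finite sums over trees. In the monomial case with the ordinary cycle, lemma~\ref{lem:frob} gives
\begin{equation}\label{eq:ckk}
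c_{0;k,r-k}=-k(r-k).
\end{equation}
For $r\le3$ we then have $t=\tau$, so that $\cC=-\frac12\theta_1^2+\frac5{12}\hbar^2\theta_1$ for $r=2$, and $\cC=-2\theta_1\theta_2+\frac{11}4\hbar^2\theta_2$ for $r=3$.

\begin{definition}
Let $\cG_{g,n}$ be the set of connected bipartite graphs with the following data.
\begin{enumerate}
\item Each edge has a label in $\{1,\dots,r-1\}$. For a vertex $v$, let $\kk_v$ list the labels of its $m_v$ edges.
\item Each vertex has a genus $g_v\geq0$, and $\sum_vg_v$ plus the first Betti number is $g$. The index $(g_v;\kk_v)$ of each black vertex is allowed.
\item The leaves $1,\dots,n$ are attached to white vertices. Each white vertex $v$ carries a non-empty set $I_v$ of $n_v$ leaves.
\end{enumerate}
The \emph{type} of a black vertex is $(g_v,m_v)$. A white vertex is \emph{trivial} if $g_v=0$ and $n_v=m_v=1$.
\end{definition}

The set $\cG_{g,n}$ is finite. Indeed, there are at most $n$ white vertices, and
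\[
2g-2=\sum_{\text{white}}(2g_v-2)+\sum_{\text{black}}(2g_v-2+2m_v),
\]
where each term of the last sum is at least $m_v$. If $(g,n)$ is stable, then $(g_v,n_v+m_v)$ is stable for every non-trivial white vertex.

\begin{theorem}\label{thm:graph}
With the right hand side taken at $t=0$, we have
\begin{equation}\label{eq:graph}
\omega_{g,n}=\sum_{\Gamma\in\cG_{g,n}}\frac1{|\Aut\Gamma|}\prod_{v\ \mathrm{black}}c_{g_v;\kk_v}\prod_{v\ \mathrm{white}}\ell_{\kk_v}\,\omega^0_{g_v,n_v+m_v}(z_{I_v},\cdot).
\end{equation}
\end{theorem}

\begin{proof}
Apply the Feynman expansion to \eqref{eq:ZD}, with $\cD$ in the form \eqref{eq:Dt} and $H=\log Z^0$. Since $H$ vanishes at $T=0$, every white vertex carries a leaf. Extracting the term of order $\hbar^{2g-2}$ and degree $n$ in $T$ gives $F_{g,n}$ as a sum over $\cG_{g,n}$. A white vertex contributes a derivative of $F^0_{g_v,n_v}$ in $t$ at fixed $X$. Now apply $d_1\cdots d_n$ and proposition~\ref{prop:var}. The term $dX_1dX_2/(X_1-X_2)^2$ is killed by every $\nabla_k$, so it only affects the one-vertex graph in $\cG_{0,2}$, where it appears on both sides.
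\end{proof}

\section{An ELSV-type formula}\label{sec:elsv}

In this section and the next we are in the monomial case, with an arbitrary completion $\ff$.

For $1\le a_i\le N$, consider the moduli space of $N$-th roots $L$ of $\omega_{\log}^{\otimes q}(-\sum a_ip_i)$ on stable curves. Let $\pi$ be its universal curve and $\epsilon$ its projection to $\oM_{g,n}$. The Chiodo class \cite{Chi} is
\[
\mathrm C_{g,n}(a_1,\dots,a_n)=\epsilon_*\,c(-R^\bullet\pi_*L).
\]
Its degree zero part is $N^{2g-1}$. Adding a marked point with $a_i=q$ amounts to pulling back along the forgetful map, see \cite{LPSZ}.

A vector of residues $\rho\in\{0,\dots,N-1\}^n$ is \emph{admissible} in genus $g$ if
\[
\beta=\frac{(2g-2+n)q+\sum_i\rho_i}{N}
\]
is an integer. Counting powers of $\hbar$ in \eqref{eq:Z} shows that $h_{g;\vec\mu}=0$ unless $\rem{\vec\mu}$ is admissible. For stable $(g,n)$ put
\begin{equation}\label{eq:P0}
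P^0_{g;\rho}(\vec\mu)=r^{2g-2+n}N^\beta\int_{\oM_{g,n}}\frac{\mathrm C_{g,n}(N-\rho_1,\dots,N-\rho_n)}{\prod_i(1-\mu_i\psi_i/N)}
\end{equation}
if $\rho$ is admissible, and $P^0_{g;\rho}=0$ otherwise.

\begin{theorem}[\cite{DKPS}]\label{thm:DKPS}
Equation~\eqref{eq:intro} holds with the polynomials \eqref{eq:P0}.
\end{theorem}

We assign a weight to each white vertex $v$. If $v$ is trivial, with leaf $i$ and edge label $k$, put
\[
A_v=\frac q{\mu_i}\,\delta_{\rho_i,qk}.
\]
Otherwise, with $\kk_v=(k_1,\dots,k_m)$, put
\[
A_v=r^{-m}\,P^0_{g_v;(\rho_{I_v},N-qk_1,\dots,N-qk_m)}(\mu_{I_v},0,\dots,0).
\]
This is a Chiodo integral with $m$ extra marked points, which have $a=qk_1,\dots,qk_m$ and carry no $\psi$-classes.

\begin{theorem}\label{thm:elsv}
For every completion $\ff$ and all stable $(g,n)$ we have
\begin{equation}\label{eq:elsv}
h_{g;\vec\mu}=\prod_{i=1}^n\frac{\mu_i^{[\mu_i]}}{[\mu_i]!}\;P_{g;\rem{\vec\mu}}(\vec\mu),\qquad
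P_{g;\rho}=\sum_{\Gamma\in\cG_{g,n}}\frac1{|\Aut\Gamma|}\prod_{v\ \mathrm{black}}c_{g_v;\kk_v}\prod_{v\ \mathrm{white}}A_v .
\end{equation}
\end{theorem}

\begin{proof}
We expand each white vertex of \eqref{eq:graph} in $X=ze^{-z^N}$. Lagrange inversion gives, for $j\geq0$,
\begin{equation}\label{eq:lagr}
\frac{z^j}{1-Nz^N}=\sum_{s\ge0}\frac{(j+Ns)^s}{s!}\,X^{j+Ns}.
\end{equation}
Let $D=d/dx=z(1-Nz^N)^{-1}\partial_z$, and for $0\le\rho<N$ let $\xi_\rho=z^\rho/(1-Nz^N)-\delta_{\rho,0}$. Then
\[
D^e\xi_\rho=\sum_{\mu\geq1,\ \rem\mu=\rho}\mu^e\,\frac{\mu^{[\mu]}}{[\mu]!}\,X^\mu .
\]
A trivial vertex contributes the differential of $z^{qk}/k$, by \eqref{eq:lB}. Since $D(z^{qk}/k)=q\,\xi_{qk}$, this gives the stated weight.

For the other vertices, theorem~\ref{thm:DKPS} says that $F^0_{g,n}$ is obtained from $\sum_\rho P^0_{g;\rho}$ by replacing each factor $\mu_i^e$ in $P^0_{g;\rho}$ with $D^e\xi_{\rho_i}(z_i)$. For a function $F$ we have $\ell_k(dF)=-q[z^{-qk}]F$, where $F$ is expanded at infinity. There
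\[
\xi_\rho=-\delta_{\rho,0}-\frac{z^{\rho-N}}N+O(z^{\rho-2N}),\qquad D^e\xi_\rho=O(z^{\rho-2N})\quad(e\ge1).
\]
As $0<qk<N$, we get $\ell_k(dD^e\xi_\rho)=r^{-1}\delta_{e,0}\,\delta_{\rho,N-qk}$. So $\ell_k$ selects the residue $N-qk$, sets the corresponding variable to zero, and divides by $r$.
\end{proof}

\section{Polynomiality}\label{sec:poly}

We now come to the main statement. Here the degree of a Laurent polynomial is the largest total degree of its monomials.

\begin{theorem}[Quasi-polynomiality]\label{thm:main}
Let $\ff$ be any completion of the $(r+1)$-cycle. For $2g-2+n>0$ the $q$-orbifold Hurwitz numbers of $\ff$ have the form
\[
h_{g;\vec\mu}=\prod_{i=1}^n\frac{\mu_i^{[\mu_i]}}{[\mu_i]!}\;P_{g;\rem{\vec\mu}}(\mu_1,\dots,\mu_n),
\]
where for admissible $\rho$ the Laurent polynomials $P_{g;\rho}$ have the following properties.
\begin{enumerate}
\item The product $\mu_1\cdots\mu_nP_{g;\rho}$ is a polynomial. There is no pole at $\mu_i=0$ unless $\rho_i\in\{q,2q,\dots,(r-1)q\}$.
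\item The degree of $P_{g;\rho}$ is exactly $3g-3+n$. Its part of top degree is
\[
r^{2g-2+n}N^{\beta+2-g-n}\int_{\oM_{g,n}}\frac1{\prod_i(1-\mu_i\psi_i)},
\]
independently of $\ff$.
\item If $\ff$ is the ordinary cycle and $n\ge2$, there is a pole at $\mu_i=0$ whenever $\rho_i\in\{q,2q,\dots,(r-1)q\}$.
\item The $P_{g;\rho}$ are polynomials for all stable $(g,n)$ and all $\rho$ if and only if $\ff$ is the completed cycle.
\end{enumerate}
\end{theorem}

\begin{remark}
A Laurent polynomial is determined by its values on a residue class. So $P_{g;\rho}$ is unique, and statements (3) and (4) do not depend on the presentation \eqref{eq:elsv}.
\end{remark}

\begin{lemma}\label{lem:degree}
The contribution of $\Gamma\in\cG_{g,n}$ to $P_{g;\rho}$ has degree at most
\[
3g-3+n-\sum_{v\ \mathrm{black}}(3g_v-3+2m_v).
\]
Each term of the sum is at least $1$, with equality only for black vertices of type $(0,2)$.
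\end{lemma}

\begin{proof}
The weight $A_v$ has degree at most $3g_v-3+n_v+m_v$. This includes trivial vertices, for which the bound is $-1$. If $\Gamma$ has $E$ edges, the definition of its genus gives
\[
3g-3+n=\sum_v(3g_v-3)+3E+n=\sum_{\text{white}}(3g_v-3+n_v+m_v)+\sum_{\text{black}}(3g_v-3+2m_v).
\]
The last claim holds because there are no black vertices of type $(0,1)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We use \eqref{eq:elsv}. The variable $\mu_i$ occurs in one white vertex only. Its weight is a polynomial unless it is trivial, and then it is $q\delta_{\rho_i,qk}/\mu_i$. This proves (1).

By lemma~\ref{lem:degree}, only the graph without black vertices contributes in degree $3g-3+n$. Its contribution is $P^0_{g;\rho}$, whose top part comes from the degree zero part of the Chiodo class. This part is non-zero because $\int_{\oM_{g,n}}\psi_n^{3g-3+n}=1/(24^gg!)$. This proves (2).

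Next let $n\ge2$ and $\rho_1=qk$ with $1\le k\le r-1$. Consider the terms of degree $3g-4+n$ that have a pole at $\mu_1=0$. By lemma~\ref{lem:degree} they come from a single graph. It has one black vertex, of type $(0,2)$, which joins a trivial vertex with the leaf $1$ to a white vertex of genus $g$ with all other leaves. The edge labels are $k$ and $r-k$, and the contribution is
\begin{equation}\label{eq:pole}
\frac{q}{r\mu_1}\,c_{0;k,r-k}\,P^0_{g;\rho}(0,\mu_2,\dots,\mu_n).
\end{equation}
The last factor has degree exactly $3g-3+n$, by the same intersection number. So there is a pole as soon as $c_{0;k,r-k}\ne0$. With \eqref{eq:ckk} this proves (3).

For the completed cycle $\cC=0$ and $P=P^0$. For any other completion some $c_{\gamma;\kk}$ is non-zero, by lemma~\ref{lem:trees}. If it has type $(0,2)$, we have just found a pole. Otherwise $(\gamma,m)$ is stable, and we consider the coefficient of $1/(\mu_1\cdots\mu_m)$ in $P_{\gamma;(qk_1,\dots,qk_m)}$. It comes from graphs whose white vertices are all trivial. Such a graph is connected, so it has a single black vertex, and the coefficient equals $q^mc_{\gamma;\kk}\neq0$. This proves (4).
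\end{proof}

\begin{example}\label{ex:torus}
Take ordinary $3$-cycles, $q=1$, $(g,n)=(1,1)$, and $\mu$ odd. Here $P^0_{1;1}=(2\mu-1)/12$, since its leading coefficient is $1/6$ and $h^0_{1;1}=1/12$. The two other graphs contribute $5/(12\mu)$ and $-1/2$, so
\[
h_{1;\mu}=\frac{\mu^{[\mu]}}{[\mu]!}\cdot\frac{(\mu-1)(2\mu-5)}{12\mu}.
\]
For $\mu=5$ this gives $125$ factorizations of a $5$-cycle into three $3$-cycles, in agreement with the character formula.
\end{example}

We finish by showing that the theorem does not extend to other ramification profiles. Let $\nu$ be a partition with $l\ge2$ parts, all larger than $1$, and let $R=|\nu|-l$. Define $h^\nu_{g;\vec\mu}$ as in remark~\ref{rem:count} with $y=z$, but with each of $\pi_1,\dots,\pi_b$ of cycle type $(\nu,1,\dots,1)$ and of weight $1$.

\begin{proposition}\label{prop:diverge}
If $h^\nu_{g;\vec\mu}\ne0$, then $h^\nu_{g;\mu_1+Re,\mu_2,\dots,\mu_n}$ grows faster than any exponential in $e$. So these numbers are not quasi-polynomial, and their $n$-point function diverges.
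\end{proposition}

\begin{proof}
Let $e$ be large and $d=Re+1$. By the formula of \cite{GJ92}, the number of factorizations of a $d$-cycle into $e$ factors of type $(\nu,1,\dots,1)$ is
\[
M_e=d^{\,e-1}\Big(\frac{(d-R-1)!}{(d-R-l)!\,|\Aut\nu|}\Big)^e\ge d^{\,e-1}(Cd)^e
\]
for some constant $C>0$. Fix one factorization counted by $h^\nu_{g;\vec\mu}$, with $b$ factors. Let the $d$-cycle meet its ground set in exactly one point, lying in the first cycle. Concatenation gives $M_e$ transitive factorizations of genus $g$ of one permutation of type $(\mu_1+Re,\mu_2,\dots,\mu_n)$. So the Hurwitz number is at least $M_e/\big((b+e)!\,(\mu_1+Re)\mu_2\cdots\mu_n\big)$. Since $d^e\ge e!$, this is at least $(Cd)^e$ divided by a polynomial in $e$.
\end{proof}

\section{Topological recursion}\label{sec:TR}

We return to general $y$, $V$ and $\ff^{(j)}$, and write $y_i=y(z_i)$. All functions on the curve are now taken at $t=0$.

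\subsection{The unstable cases}

\begin{proposition}\label{prop:unstable}
We have $\omega_{0,1}=y\,dx$ and
\[
\omega_{0,2}=B+d_1d_2\sum_{j,j'}b_{0;j,j'}\,\frac{y_1^jy_2^{j'}}{jj'}.
\]
If all $\ff^{(j)}$ are ordinary cycles, then
\begin{equation}\label{eq:w02}
\omega_{0,2}=B-d_1d_2\,\frac{y_1V(y_1)-y_2V(y_2)}{y_1-y_2}.
\end{equation}
\end{proposition}

\begin{proof}
The set $\cG_{0,1}$ consists of one white vertex. The graphs in $\cG_{0,2}$ with an edge contribute $d_1d_2\sum c_{0;k,k'}\Lambda_k(y_1)\Lambda_{k'}(y_2)$. By lemma~\ref{lem:flat}(2) and the chain rule, $\sum_k(\partial t_k/\partial\tau_j)\Lambda_k=y^j/j$. Now use \eqref{eq:c02}. For ordinary cycles lemma~\ref{lem:frob} gives $b_{0;j,j'}=-jj'u_{j+j'}$, and this yields \eqref{eq:w02} because $d_1d_2$ kills functions of one variable.
\end{proof}

For $y=z$ this recovers the two-point functions of \cite{GJ00,Irv}.

\subsection{The stable cases}
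For a rational $1$-form let $\cP$ take the sum of its principal parts at the zeros of $dx$, and let $\cH=1-\cP$. We write $\cP_i$ and $\cH_i$ for these operators in the variable $z_i$. Let $\cR_{g,n}(z,z_S)$, with $S=\{2,\dots,n\}$, be the expression \eqref{eq:quad} with $\omega$ in place of $W$ and without the two terms that contain $\omega_{0,1}$.

\begin{theorem}\label{thm:TR}
The differentials $\omega_{g,n}$ are rational and satisfy the loop equations. For stable $(g,n)$ the following holds.
\begin{enumerate}
\item $\omega_{g,n}$ is a finite sum of products of $1$-forms. Each of these is either one of $dy,d(y^2),\dots,d(y^{r-1})$, or has no residues and has poles only at the zeros of $dx$.
\item The polar part is given by the Eynard--Orantin formula
\begin{equation}\label{eq:EO}
\cP_1\omega_{g,n}(z_1,z_S)=\sum_a\Res_{z=a}\frac{\int_a^zB(z_1,\cdot)}{(y(z)-y(\sigma z))\,dx(z)}\,\cR_{g,n}(z,z_S).
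\end{equation}
\item We have
\begin{equation}\label{eq:closed}
\omega_{g,n}=\sum_{i=1}^n\cH_1\cdots\cH_{i-1}\cP_i\,\omega_{g,n}+d_1\cdots d_n\Phi_{g,n},
\end{equation}
where $\Phi_{g,n}=\sum_\kk c_{g;\kk}\prod_i\Lambda_{k_i}(y_i)$ has degree at most $r+2-2g-n$ in $y_1,\dots,y_n$. It vanishes if $2g-2+2n>r$.
\end{enumerate}
\end{theorem}

By symmetry, \eqref{eq:EO} computes every $\cP_i\omega_{g,n}$. So \eqref{eq:EO} and \eqref{eq:closed} form a closed recursion in $2g-2+n$. It is a blobbed topological recursion in the sense of \cite{BS}, except that we define the projections with $B$ and not with $\omega_{0,2}$.

\begin{proof}
Rationality and (1) follow from theorems~\ref{thm:BDKS} and~\ref{thm:graph}, since a trivial vertex contributes $d\Lambda_k(y)$.

For the loop equations, put $\mathsf W(S)=\sum_g\hbar^{2g-2}W_{g,|S|}(z_S)$. Let $\mathsf W^\bullet(S)$ be the sum, over all set partitions of $S$, of the product of $\mathsf W$ over the blocks. Define $\mathsf W^{0,\bullet}$ in the same way from the $\omega^0_{g,n}$. Summing \eqref{eq:graph} over possibly disconnected graphs and using proposition~\ref{prop:var}, we get
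\begin{equation}\label{eq:Wdisc}
\mathsf W^\bullet(S)=\exp\big(\hbar^{-2}\cC(\hbar^2\nabla)\big)\,\mathsf W^{0,\bullet}(S)\,\big|_{t=0}.
\end{equation}
Let $\mathsf L(z;S)$ and $\mathsf Q(z;S)$ be the sums over $g$ of \eqref{eq:lin} and \eqref{eq:quad}, with weights $\hbar^{2g-2}$ and $\hbar^{2g-4}$ respectively. Separating the blocks that contain $z$ or $\sigma z$ gives
\begin{align*}
\mathsf W^\bullet(z,S)+\mathsf W^\bullet(\sigma z,S)&=\sum_{S'\subseteq S}\mathsf L(z;S')\,\mathsf W^\bullet(S\setminus S'),\\
\mathsf W^\bullet(z,\sigma z,S)&=\sum_{S'\subseteq S}\mathsf Q(z;S')\,\mathsf W^\bullet(S\setminus S').
\end{align*}
By induction on $|S|$, the loop equations are equivalent to the left hand sides being holomorphic at $z=a$ for all $S$. These conditions are linear in $\mathsf W^\bullet$, and they hold for $\mathsf W^{0,\bullet}$. At each order in $\hbar$ the operator in \eqref{eq:Wdisc} is a polynomial in the $\nabla_k$, so it preserves them by lemma~\ref{lem:nabla}(2).

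For (2), substitute the linear loop equation into the quadratic one. The form $(y(z)-y(\sigma z))\,dx$ has exactly a double zero at $a$, so
\begin{equation}\label{eq:principal}
\omega_{g,n}(z,z_S)-\frac{\cR_{g,n}(z,z_S)}{(y(z)-y(\sigma z))\,dx(z)}\quad\text{is holomorphic at }z=a.
\end{equation}
The principal part at $a$ of a form $\omega$ without residue is $\Res_{z=a}\omega(z)\int_a^zB(z_1,\cdot)$. This gives \eqref{eq:EO}.

For (3), note that $1=\sum_i\cH_1\cdots\cH_{i-1}\cP_i+\cH_1\cdots\cH_n$. The last operator kills every graph in \eqref{eq:graph} that has a non-trivial white vertex. The remaining graphs have a single black vertex and add up to $d_1\cdots d_n\Phi_{g,n}$. The degree bound and the vanishing follow from \eqref{eq:allowed}.
\end{proof}

For the classical counting problem the recursion needs no further input at all.

\begin{corollary}
Take ordinary $(r+1)$-cycles, $y=z$ and $V=y^r$. For stable $(g,n)$, the polynomial $\Phi_{g,n}$ in \eqref{eq:closed} is determined by the condition that $F_{g,n}$ has no terms of total degree at most $r$.
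\end{corollary}

\begin{proof}
A symmetric group on at most $r$ letters contains no $(r+1)$-cycle, and a factorization without factors has $(g,n)=(0,1)$. So the condition holds in the variables $X_i$, and hence in the $z_i$. It determines $\Phi_{g,n}$, which is divisible by $z_1\cdots z_n$ and has degree less than $r$.
\end{proof}

\section{Two conjectures on factorizations into cycles}\label{sec:conj}

In this section $g=0$, $y=z$, and all cycles are ordinary.

\subsection{The conjecture of Goulden and Jackson}
Let $V=y^r$. By remark~\ref{rem:count}, $F_{0,n}$ is the series $P^{(n)}_{k}$ of \cite{GJ00} with $k=r+1$, and $z$ is the series denoted there by $w$. Conjecture 1.2 of \cite{GJ00} states that
\begin{equation}\label{eq:GJ}
\Big(\sum_{i=1}^nX_i\frac\partial{\partial X_i}\Big)^{3-n}F_{0,n}=S(z_1,\dots,z_n)\prod_{i=1}^n\frac{z_i}{1-rz_i^r}
\end{equation}
for some symmetric polynomial $S$ that depends on $r$ and $n$. It is proved there for $r=1$ and for $n\le3$.

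\begin{theorem}\label{thm:GJ}
Equation~\eqref{eq:GJ} fails for all $r\ge2$ and $n\ge4$.
\end{theorem}

Write $d=\sum_i\mu_i$ and $d_I=\sum_{i\in I}\mu_i$. Sums over $\{I,J\}$ run over unordered partitions of $\{1,\dots,n\}$ into two non-empty sets.

\begin{lemma}\label{lem:abel}
For $n\ge4$ we have
\[
\sum_{\{I,J\}}d_I^{|I|-2}d_J^{|J|-2}=d^{\,n-3}\sum_i\frac1{\mu_i}-\binom{n-2}2d^{\,n-4}.
\]
\end{lemma}

\begin{proof}
On $\oM_{0,n}$ we have $\int\prod_i(1-\mu_i\psi_i)^{-1}=d^{\,n-3}$ and the relation $\kappa_1=\sum_i\psi_i-\sum\delta_{I,J}$, where $\delta_{I,J}$ are the boundary divisors, $|I|,|J|\ge2$. The integrals of $\kappa_1$, $\psi_i$ and $\delta_{I,J}$ against $\prod_i(1-\mu_i\psi_i)^{-1}$ are
\[
\binom{n-2}2d^{\,n-4},\qquad\frac{d^{\,n-3}-(d-\mu_i)^{n-3}}{\mu_i},\qquad d_I^{|I|-2}d_J^{|J|-2}.
\]
The expressions $(d-\mu_i)^{n-3}/\mu_i$ are the terms of the sum with $I=\{i\}$.
\end{proof}

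\begin{proof}[Proof of theorem~\ref{thm:GJ}]
Let $j\ge1$. By \eqref{eq:lagr}, the coefficient of $X^\mu$ in $z^j/(1-rz^r)$ is zero if $\rem\mu\ne\rem j$. Otherwise it is
\[
\frac{\mu^{[\mu]}}{[\mu]!}\cdot\frac{[\mu]([\mu]-1)\cdots([\mu]-[j]+1)}{\mu^{[j]}},
\]
also when $[\mu]<[j]$. The second factor is a Laurent polynomial in $\mu$ on the residue class. So \eqref{eq:GJ} implies that $P_{0;\rho}$ is divisible by $d^{\,n-3}$ in the ring of Laurent polynomials. The same then holds for each of its homogeneous parts.

Take $\rho=(r-1,\dots,r-1,1)$, which is admissible with $\beta=n-1$. The class $\mathrm C_{0,n}(1,\dots,1,r-1)$ is pulled back from $\oM_{0,3}$, so it equals $1/r$. Hence
\begin{equation}\label{eq:special}
P^0_{0;\rho}=r^{n-1}d^{\,n-3},
\end{equation}
and this holds for all $n\geq3$. By lemma~\ref{lem:degree}, the part of $P_{0;\rho}$ of degree $n-4$ thus comes only from graphs with one black vertex, of type $(0,2)$.

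Such a graph has two white vertices, with sets of leaves $I$ and $J$, say $n\in J$. For the vertex $I$ to have non-zero weight, its edge must have the label $r-1$. The other edge then has the label $1$. At a non-trivial vertex the vector of residues is again of the form $(r-1,\dots,r-1,1)$, up to order. So by \eqref{eq:special} the two weights are $r^{|I|-1}d_I^{|I|-2}$ and $r^{|J|-1}d_J^{|J|-2}$. These expressions are also correct for trivial vertices. By \eqref{eq:ckk} and lemma~\ref{lem:abel}, the part of degree $n-4$ equals
\[
-(r-1)\,r^{n-2}\Big(d^{\,n-3}\sum_i\frac1{\mu_i}-\binom{n-2}2d^{\,n-4}\Big).
\]
For $r\ge2$ and $n\ge4$ this is not divisible by $d^{\,n-3}$.
\end{proof}

What survives of the conjecture is that $F_{0,n}$, for $n\geq3$, is a rational function of the $z_i$ with poles only at $rz_i^r=1$ and at infinity. By theorem~\ref{thm:TR} this is true for all stable $(g,n)$.

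\begin{example}
Take $3$-cycles and let all $\mu_i$ be odd. In genus $0$ all black vertices have type $(0,2)$ and weight $-1$. By \eqref{eq:special}, a white vertex with leaves $I$ and $m$ edges has weight $2^{|I|-1}d_I^{|I|+m-3}$. Cayley's formula for the sum over trees gives, for $n\geq3$,
\[
P_{0;(1,\dots,1)}=\sum_{\{I_1,\dots,I_s\}}(-1)^{s-1}2^{n-s}d^{\,s-2}\prod_{j=1}^sd_{I_j}^{|I_j|-2},
\]
where the sum runs over all set partitions of $\{1,\dots,n\}$. For $n=4$ this is
\[
8d+4-4d\sum_i\frac1{\mu_i}+2d\sum_{i<j}\frac1{\mu_i\mu_j}-\frac{d^2}{\mu_1\mu_2\mu_3\mu_4},
\]
and it is the constant $4$ that violates \eqref{eq:GJ}. For $\vec\mu=(3,1,1,1)$ the formula gives $1728$ minimal transitive factorizations of a fixed $3$-cycle in $S_6$ into $3$-cycles, in agreement with the character formula.
\end{example}

\subsection{The conjecture of Berkolaiko and Irving}
Let $V=\sum_{j\ge1}u_jz^j$ with indeterminate coefficients, so that $u_j$ marks the $(j+1)$-cycles. Put $U(z)=1-zV'(z)$, and write $V_i=V(z_i)$ and $U_i=U(z_i)$. The following is Conjecture 2.6 of \cite{BI}.

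\begin{theorem}\label{thm:BI}
The series of minimal transitive factorizations into cycles of a permutation with three cycles is
\[
F_{0,3}=z_1z_2z_3\sum_{i=1}^3\frac1{U_i}\prod_{j\ne i}\frac{V_i-V_j}{(z_i-z_j)^2}.
\]
\end{theorem}

\begin{proof}
Denote the right hand side by $G$, and let $\Delta=F_{0,3}-G$. In the sum defining $G$, the terms $i=1,2$ add up to $(V_1-V_2)/(z_1-z_2)^2$ times a function that vanishes at $z_1=z_2$. So $G$ has no poles on the diagonals.

First let $V$ be a monic polynomial of degree $r$ such that $U$ has simple zeros. By \eqref{eq:w02} we have $\omega_{0,2}(z,z_j)=dz\,d_j\phi_j(z)$, where
\[
\phi_j(z)=\partial_z\Big(\log(z-z_j)-\frac{zV(z)-z_jV_j}{z-z_j}\Big)=\frac{U(z)}{z-z_j}+\frac{z_j(V(z)-V_j)}{(z-z_j)^2}.
\]
Let $a$ be a zero of $U$. By \eqref{eq:principal} and the absence of residues, the principal part of $\omega_{0,3}$ at $z_1=a$ is
\[
-\frac{dz_1\;d_2\phi_2(a)\;d_3\phi_3(a)}{x''(a)(z_1-a)^2}.
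\]
The function $\phi_j(a)$ vanishes at $z_j=0$, and $x'=U/z$. So $F_{0,3}$ has the same principal part at $z_1=a$ as $z_1\phi_2(a)\phi_3(a)/U_1$, and thus the same as $G$. By symmetry, $\Delta$ is a polynomial in $z_1,z_2,z_3$. It is divisible by $z_1z_2z_3$.

Now expand at $z_1=z_2=z_3=\infty$ and keep the monomials with all three exponents positive. This does not change $\Delta$. From $F_{0,3}$ it leaves $\Phi_{0,3}$, which has degree at most $r-1$ by theorem~\ref{thm:TR}. The polynomial $GU_1U_2U_3$ has degree at most $4r-1$, so all monomials in the expansion of $G$ have degree at most $r-1$. Hence $\deg\Delta\le r-1$.

Finally, regard $\Delta$ as a power series in the $z_i$ and the $u_j$. In both $F_{0,3}$ and $G$, a monomial $u_{j_1}\cdots u_{j_b}$ occurs only in degree $j_1+\dots+j_b-1$ in $z$. By this homogeneity, the bound just proved for generic monic $V$ holds identically in $u_1,\dots,u_r$ when $u_j=0$ for $j>r$. Taking $r=\max_i j_i$, we see that a monomial with $b\ge2$ cannot occur in $\Delta$. Monomials with $b\le1$ do not occur in $G$, by its definition. They do not occur in $F_{0,3}$ either, because a transitive factorization with at most one cyclic factor has $n=1$. So $\Delta=0$.
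\end{proof}

\end{document}
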